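\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof for multivalued successor maps]{An elementary proof of the Poincar\'e--Birkhoff theorem for multivalued successor maps, with an application to superlinear equations}
\author{Claude}
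\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a self-contained proof of the Poincar\'e--Birkhoff theorem of Feltrin, Fonda and Sfecci for multivalued successor maps. It rests on a finite-dimensional action function and on Schauder's fixed point theorem. The Hamiltonian need not be differentiable in time, which answers a question of those authors. We also obtain a short proof of their result on the superlinear equation $\ddot x+\lambda g(t,x)=0$, with two periodic solutions in each nodal class even when $g$ is only continuous.
\end{abstract}

\maketitle

\section{Introduction}\label{section-1}

Periodic solutions of a planar Hamiltonian system
\begin{equation}\label{HS}
\begin{cases}
\phantom{-}\dot x=\partial_yH(t,x,y),\\
-\dot y=\partial_xH(t,x,y),
\end{cases}
\end{equation}
where $H$ is $T$-periodic in $t$, are usually found as fixed points of the Poincar\'e map. If solutions blow up, as they may for superlinear equations \cite{CoUl-67}, this map is not globally defined. It is then convenient to follow each solution for a given number of turns around the origin, rather than for a given time.

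For a nonvanishing solution $z=(x,y)$ we write
\begin{equation}\label{polar}
x=\sqrt{2\rho}\,\sin\theta,\qquad y=\sqrt{2\rho}\,\cos\theta,\qquad
\Rot(z,[t_0,t_1])=\frac{\theta(t_1)-\theta(t_0)}{2\pi}.
\end{equation}
A solution with $z(t_0)=(0,y_0)$, $y_0>0$, \emph{completes $m$ turns at time $t_1>t_0$} if it is defined and nonzero on $[t_0,t_1]$ and $\Rot(z,[t_0,t_1])=m$. In this case $z(t_1)=(0,y_1)$ with $y_1>0$. For $m=1$, the correspondence $(t_0,y_0)\mapsto(t_1,y_1)$ is the \emph{successor map}. It is well defined if every maximal solution starting on the positive $y$-axis completes a turn. Since uniqueness for initial value problems is not assumed, it may be multivalued.

Feltrin, Fonda and Sfecci \cite[Theorem~3.1]{FFS-24} proved the following result. Let $H$ be of class $\mathcal C^1$ in all its variables, with $\langle\nabla_zH(t,z),z\rangle>0$ for $z\ne0$ and $H(t,z)\to+\infty$ as $|z|\to+\infty$, uniformly in $t$, and let the successor map be well defined. Suppose that, for some $0<\alpha<\beta$, completing $m$ turns always takes longer than $kT$ when $y_0=\alpha$, and less than $kT$ when $y_0=\beta$. Then \eqref{HS} has two $kT$-periodic solutions making $m$ turns per period, and they are not translates of each other by a multiple of $T$.

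Their proof, the only one we know of, takes time and energy as new canonical variables and applies a theorem of Fonda and Ure\~na \cite[Theorem~6.2]{FoUr-17}. The latter is obtained by regularizing and modifying the Hamiltonian and then using Szulkin's critical point theory for strongly indefinite functionals \cite{Sz-90}. That the two solutions are not translates has to be read off from its proof, see \cite[p.~2352]{FoTo-23}. The change of variables requires $\partial_tH$, and it is asked in \cite[Section~1]{FFS-24} whether differentiability in $t$ can be dispensed with.

In this paper we give a direct proof. It uses no form of the Poincar\'e--Birkhoff theorem, no minimax or category theory, and no regularization. Apart from calculus, we need only three textbook results: the Ascoli--Arzel\`a theorem, the Schauder--Tychonoff theorem, and Kamke's convergence theorem. The idea is to discretize the action $\int\rho\dd\theta-H\dd t$ by fixing a grid of angles and taking the passage times as unknowns. These times occur only as limits of integration, so $H$ is never differentiated with respect to $t$.

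In Section~\ref{section-2} we find critical points of the discrete action and pass to the limit, as in Peano's existence theorem. In Section~\ref{section-3} we deduce Theorem~\ref{PB}, which contains the result quoted above and answers the question affirmatively. The two solutions are told apart by their actions. In Section~\ref{section-4} we consider the equation
\begin{equation}\label{eq-lambda}
\ddot x+\lambda g(t,x)=0,
\end{equation}
where $g\colon\R\times\R\to\R$ is continuous, $T$-periodic in $t$, and
\begin{equation}\label{superlinear}
\lim_{|x|\to+\infty}\frac{g(t,x)}{x}=+\infty,\quad\text{uniformly in $t$.}
\end{equation}
Theorem~\ref{thm-lambda} recovers \cite[Theorem~5.1]{FFS-24} and removes the hypothesis on $\partial_tg$ made there for the second solution. As Theorem~\ref{PB} requires nothing near the origin, no artificial equilibrium has to be created, and one estimate in a quadrant replaces the guiding spirals of \cite{FFS-24}. The case $k=1$ gives the following.

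\begin{corollary}\label{cor-intro}
Let $N$ be a positive integer. If $\lambda>0$ is small enough then, for each $m=1,\dots,N$, equation \eqref{eq-lambda} has two $T$-periodic solutions with exactly $2m$ zeros in $\mathopen{[}0,T\mathclose{[}$.
\end{corollary}

Several ingredients come from earlier work. The angle is the independent variable in \cite{FFS-24} too, and the comparison energies and time estimates of Section~\ref{section-4} are adapted from that paper. Adding a large term which vanishes on the annulus and is quadratic at infinity is the strategy of \cite{FoUr-17} (see also \cite{FoUr-16}); we place this term in the boundary condition, where it does not interfere with the flow. The reduction to a function which is quadratic at infinity, and the use of its bounded gradient trajectories, are due to Conley and Zehnder \cite{CoZe-83}. Discrete actions were used for the same purpose by Chaperon \cite{Ch-84}, and unknown time nodes appear in \cite{KaMaOr-99,Le-83}. Lemma~\ref{lem-crit} is an elementary substitute for minimax estimates of the kind found in \cite{Vi-92}, and is proved with the Lyapunov--Perron integral equations. Reaching the second solution by a perturbation supported in a strip free of fixed points is Birkhoff's idea, carried out by Brown and Neumann \cite{BrNe-77}. For superlinear equations with an equilibrium we refer to Jacobowitz \cite{Ja-76} and Hartman \cite{Ha-77}; existence results under a continuability assumption are given in \cite{CaGi-26,Gi-23}.

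\section{The action with the angle as independent variable}\label{section-2}

From now on $H\colon\R\times\R^2\to\R$ is continuous and $T$-periodic in $t$, and $\nabla_zH$ exists and is continuous. We fix positive integers $m,k$ and set $L=2\pi m$. Let $\HH(t,\theta,\rho)$ be the expression of $H$ in the coordinates \eqref{polar}. System \eqref{HS} becomes
\begin{equation}\label{HS-polar}
\dot\theta=\partial_\rho\HH=\frac{\langle\nabla_zH,z\rangle}{|z|^2},\qquad\dot\rho=-\partial_\theta\HH.
\end{equation}
Where $\partial_\rho\HH>0$, inverting $t\mapsto\theta(t)$ gives a one-to-one correspondence between the solutions of \eqref{HS-polar} and the solutions $w(\theta)=(t(\theta),\rho(\theta))$ of
\begin{equation}\label{red}
t'=\frac{1}{\partial_\rho K(t,\theta,\rho)},\qquad
\rho'=-\frac{\partial_\theta K(t,\theta,\rho)}{\partial_\rho K(t,\theta,\rho)},
\end{equation}
with $K=\HH$. In this section we study \eqref{red} for a function $K\colon\R^3\to\R$, later to be a truncation of $\HH$, with the following properties.
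\begin{enumerate}[leftmargin=34pt,labelsep=8pt,label=\textup{$(K_{\arabic*})$}]
\item\label{K1} $K$ is $T$-periodic in $t$ and $2\pi$-periodic in $\theta$; the functions $K$, $\partial_\theta K$, $\partial_\rho K$ are continuous, and $\partial_\rho K>0$.
\item\label{K2} There are $M,\bar\rho>0$ and $c_\pm\in\R$ such that $K=M\rho+c_\pm$ for $\pm\rho\ge\bar\rho$.
\end{enumerate}
In particular, for some constant $C$,
\begin{equation}\label{bounds}
C^{-1}\le\partial_\rho K\le C,\qquad|\partial_\theta K|\le C.
\end{equation}
The right-hand side of \eqref{red} is thus bounded. By the Ascoli--Arzel\`a theorem, a sequence of solutions on $[0,L]$ with $\rho(0)$ or $\rho(L)$ bounded has, after translations of $t$ by multiples of $T$, a subsequence converging uniformly to a solution.

\subsection{A critical point lemma}

All the topology we need is contained in the next statement.

\begin{lemma}\label{lem-crit}
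Let $\Phi(\tau,v)=Q(v)+R(\tau,v)$ on $\R\times\R^d$, where $Q$ is a nondegenerate quadratic form and $R$ is of class $\mathcal C^1$, $T$-periodic in $\tau$, with bounded gradient. Let $\varphi\in\mathcal C^1(\R)$ be $T$-periodic, and set $\Phi^\varphi(\tau,v)=\Phi(\tau,v)+\varphi(\tau)$. Then there are a critical point $p$ of $\Phi$ and a critical point $q$ of $\Phi^\varphi$ such that
\[
\Phi^\varphi(q)\ge\Phi(p)+\max\varphi.
\]
\end{lemma}

\begin{proof}
After a linear change of variables, $v=(v^+,v^-)$ and $Q=\frac12|v^+|^2-\frac12|v^-|^2$. Let $\tau_*$ be a maximum point of $\varphi$ and $B=\sup|\nabla R|+\max|\varphi'|$. Let $X$ be the set of curves $\gamma=(\tau,v^+,v^-)\colon\R\to\R\times\R^d$ with $\tau(0)=\tau_*$ and $|v^\pm|\le B$, whose three components are $2B$-Lipschitz. It is convex, and compact for locally uniform convergence. The formulas
\begin{gather*}
\tilde\tau(s)=\tau_*+\int_0^s\Bigl(\partial_\tau R(\gamma(\sigma))+\mathbf 1_{\{\sigma>0\}}\,\varphi'(\tau(\sigma))\Bigr)\dd\sigma,\\
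\tilde v^+(s)=-\int_s^{+\infty}e^{s-\sigma}\nabla_{v^+}R(\gamma(\sigma))\dd\sigma,\qquad
\tilde v^-(s)=\int_{-\infty}^se^{\sigma-s}\nabla_{v^-}R(\gamma(\sigma))\dd\sigma
\end{gather*}
define a map $\gamma\mapsto\tilde\gamma$ of $X$ into itself, which is continuous by dominated convergence. By the Schauder--Tychonoff theorem \cite{Ty-35}, every continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Differentiating, we see that a fixed point satisfies
\[
\gamma'=\nabla\Phi(\gamma)\quad\text{for }s<0,\qquad\gamma'=\nabla\Phi^\varphi(\gamma)\quad\text{for }s>0.
\]
The curve $\gamma$ stays in a compact subset of $(\R/T\Z)\times\R^d$. For $s>0$ the function $\Phi^\varphi(\gamma(s))$ is therefore bounded, and its derivative is $|\nabla\Phi^\varphi(\gamma(s))|^2$. Hence, along some sequence $s_n\to+\infty$, the points $\gamma(s_n)$ converge modulo $T$ to a critical point $q$ of $\Phi^\varphi$, and
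\[
\Phi^\varphi(q)\ge\Phi^\varphi(\gamma(0))=\Phi(\gamma(0))+\max\varphi.
\]
The same argument for $s\to-\infty$ gives a critical point $p$ of $\Phi$ with $\Phi(p)\le\Phi(\gamma(0))$.
\end{proof}

\subsection{From polygons to solutions}

Given $a<b$ and $\kappa>0$, let
\[
F(\rho)=\tfrac12\kappa\dist(\rho,[a,b])^2.
\]
For a $T$-periodic function $\varphi\in\mathcal C^1(\R)$, we denote by $(P_\varphi)$ the problem of finding a solution $w=(t,\rho)$ of \eqref{red} on $[0,L]$ such that
\begin{align}
\int_{t(0)+kT}^{t(L)}\partial_\rho K(s,0,\rho(L))\dd s&=F'(\rho(L)),\label{B1}\\
K(t(0),0,\rho(L))-K(t(0),0,\rho(0))&=\varphi'(t(0)).\label{B2}
\end{align}
If $\rho(L)\in[a,b]$ and $\varphi'(t(0))=0$, these are just the periodicity conditions $t(L)=t(0)+kT$ and $\rho(L)=\rho(0)$. Since $0<t'\le C$, condition \eqref{B1} always implies
\begin{equation}\label{apriori}
\kappa\dist(\rho(L),[a,b])=|F'(\rho(L))|\le C(CL+kT).
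\end{equation}
We define the \emph{action} of $w$ as
\[
\Act(w)=\int_0^L\bigl(\rho-K(t,\theta,\rho)\,t'\bigr)\dd\theta+\int_{t(0)+kT}^{t(L)}K(s,0,\rho(L))\dd s-F(\rho(L)).
\]

\begin{proposition}\label{prop-gap}
There are a solution $\bar w$ of $(P_0)$ and a solution $w=(t,\rho)$ of $(P_\varphi)$ such that
\[
\Act(w)+\varphi(t(0))\ge\Act(\bar w)+\max\varphi.
\]
\end{proposition}

\begin{proof}
For a positive integer $N$, let $\Delta=L/N$ and $\theta_i=i\Delta$. We consider the $\mathcal C^1$ function of $(t_0,\dots,t_N,\rho_0,\dots,\rho_N)\in\R^{2N+2}$ given by
\[
\Phi_N=\sum_{i=0}^{N-1}\rho_i\Delta-\sum_{i=0}^{N}\int_{t_i}^{t_{i+1}}K(s,\theta_i,\rho_i)\dd s-F(\rho_N),
\qquad\text{where }t_{N+1}=t_0+kT.
\]

We first check that Lemma~\ref{lem-crit} applies. By \eqref{bounds}, the mean value
\[
u_i=\frac1T\int_0^TK(s,\theta_i,\rho_i)\dd s
\]
can replace $\rho_i$ as a global $\mathcal C^1$ coordinate, and $\mathrm d\rho_i/\mathrm du_i$ is bounded. We have
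\[
\int_0^tK(s,\theta_i,\rho_i)\dd s=u_it+R_i(t,u_i),
\]
where $R_i$ is of class $\mathcal C^1$, is $T$-periodic in $t$ and, by \ref{K2}, vanishes for large $|u_i|$. So $\nabla R_i$ is bounded. By \ref{K2} again, $F(\rho_N)-\kappa u_N^2/(2M^2)$ has bounded derivative with respect to $u_N$. Setting $d_i=t_{i+1}-t_i$ for $i<N$, so that $t_{N+1}-t_N=kT-\sum_{i<N}d_i$, we obtain
\[
\Phi_N=\sum_{i=0}^{N-1}(u_N-u_i)\,d_i-\frac{\kappa}{2M^2}\,u_N^2+R,
\]
where $R$ has bounded gradient. Take $\tau=t_0$, and let $v$ consist of $u_N$ and of the variables $d_i$ and $u_N-u_i$, $i<N$. The quadratic form above is nondegenerate in $v$. Moreover, $R$ is $T$-periodic in $\tau$, because $\Phi_N$ does not change when $T$ is added to all the $t_i$. Thus there are critical points $p_N$ of $\Phi_N$ and $q_N$ of $\Phi_N^\varphi=\Phi_N+\varphi(t_0)$, both with $t_0\in[0,T]$, such that
\begin{equation}\label{gapN}
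\Phi_N^\varphi(q_N)\ge\Phi_N(p_N)+\max\varphi.
\end{equation}

We now let $N\to+\infty$. Write $(t_i,\rho_i)$ for the coordinates of $q_N$, and let $w_N\colon[0,L]\to\R^2$ be the polygon with vertices $w_N(\theta_i)=(t_i,\rho_i)$, $0\le i\le N$. The vanishing of the derivatives of $\Phi_N^\varphi$ with respect to $\rho_N$ and $t_0$, in the original variables, says exactly that $w_N$ satisfies \eqref{B1} and \eqref{B2}. The derivatives with respect to $\rho_i$ and $t_{i+1}$, for $0\le i<N$, give
\[
\int_{t_i}^{t_{i+1}}\partial_\rho K(s,\theta_i,\rho_i)\dd s=\Delta,\qquad
K(t_{i+1},\theta_{i+1},\rho_{i+1})=K(t_{i+1},\theta_i,\rho_i).
\]
By the mean value theorem,
\begin{equation}\label{euler}
\frac{t_{i+1}-t_i}{\Delta}=\frac1{\partial_\rho K(\xi_i)},\qquad
\frac{\rho_{i+1}-\rho_i}{\Delta}=-\frac{\partial_\theta K(\eta_i)}{\partial_\rho K(\eta_i)},
\end{equation}
where $\xi_i$ lies on the segment from $(t_i,\theta_i,\rho_i)$ to $(t_{i+1},\theta_i,\rho_i)$, and $\eta_i$ on the segment from the latter point to $(t_{i+1},\theta_{i+1},\rho_{i+1})$. The two slopes are bounded by $C$ and $C^2$, so \eqref{apriori} holds for $w_N$ as well. Hence the polygons are uniformly bounded and uniformly Lipschitz, and a subsequence converges uniformly to some $w=(t,\rho)$.

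The points $\xi_i$ and $\eta_i$ are within $O(\Delta)$ of $(t_i,\theta_i,\rho_i)$. By \eqref{euler} and uniform continuity, $w_N$ satisfies \eqref{red}, except at its vertices, up to an error which tends to zero uniformly. Passing to the limit in the integral form of \eqref{red}, and in \eqref{B1}--\eqref{B2}, we find that $w$ solves $(P_\varphi)$. Likewise,
\[
\sum_{i=0}^{N-1}\Bigl(\rho_i\Delta-\int_{t_i}^{t_{i+1}}K(s,\theta_i,\rho_i)\dd s\Bigr)
=\sum_{i=0}^{N-1}\Bigl(\rho_i-\frac{K(\xi_i)}{\partial_\rho K(\xi_i)}\Bigr)\Delta+o(1)
\]
converges to the first integral in $\Act(w)$, so that $\Phi_N^\varphi(q_N)\to\Act(w)+\varphi(t(0))$. The same argument, with $0$ in place of $\varphi$, applies to a further subsequence of $p_N$ and gives $\bar w$. The conclusion follows from \eqref{gapN}.
\end{proof}

\section{The Poincar\'e--Birkhoff theorem}\label{section-3}

We can now state the main result.

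\begin{theorem}\label{PB}
Let $H\colon\R\times\R^2\to\R$ be continuous and $T$-periodic in $t$, with continuous gradient $\nabla_zH$. Let $m,k$ be positive integers and $0\le r<\alpha<\beta$. Assume that
\begin{enumerate}[leftmargin=34pt,labelsep=8pt,label=\textup{$(S_{\arabic*})$}]
\item\label{S1} $\langle\nabla_zH(t,z),z\rangle>0$ whenever $|z|>r$;
\item\label{S2} every maximal solution of \eqref{HS} with $z(t_0)=(0,y_0)$, where $t_0\in[0,T]$ and $y_0\in[\alpha,\beta]$, completes $m$ turns at some time $t_1$, and $|z|>r$ on $[t_0,t_1]$;
\item\label{S3} for every such solution, $t_1-t_0>kT$ if $y_0=\alpha$, and $t_1-t_0<kT$ if $y_0=\beta$.
\end{enumerate}
Then \eqref{HS} has two $kT$-periodic solutions $z^{(1)},z^{(2)}$ such that
\[
z^{(1)}(\cdot)\ne z^{(2)}(\cdot+jT),\quad\text{for every $j\in\Z$.}
\]
Each of them lies in $\{|z|>r\}$, satisfies $\Rot(z^{(i)},[0,kT])=m$, and meets the segment $\{0\}\times\mathopen{]}\alpha,\beta\mathclose{[}$ at some time in $\mathopen{[}0,T\mathclose{[}$.
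\end{theorem}

\begin{remark}
For $r=0$ we recover \cite[Theorem~3.1]{FFS-24}, including the localization of the solutions and their distinctness in the sense of \cite[Remark~3.3]{FFS-24}. Indeed, \ref{S2} holds when the successor map is well defined, and \ref{S3} is the twist condition on its $m$-th iterate. Neither the coercivity of $H$ nor its differentiability in $t$ is needed.
\hfill$\lhd$
\end{remark}

\begin{proof}[Proof of Theorem~\ref{PB}]
By periodicity, \ref{S2} and \ref{S3} hold for every $t_0\in\R$. Set $a=\frac12\alpha^2$, $b=\frac12\beta^2$ and $\rho_*=\frac12r^2$. For $w=(t,\rho)$ defined on $[0,L]$, we write
\[
D(w)=t(L)-t(0)-kT.
\]

\smallskip
\noindent\emph{Step 1. Truncation.}
Consider \eqref{red} with $K=\HH$ in the open region $\rho>\rho_*$. By \ref{S1} and \ref{S2}, every maximal solution with $\rho(0)\in[a,b]$ is defined on $[0,L]$. We use Kamke's theorem \cite[Chapter~II, Theorem~3.2]{Ha-64}: for a differential equation with continuous right-hand side on an open set, if the initial data of a sequence of maximal solutions converge in that set, then a subsequence converges to a maximal solution with the limit data, uniformly on compact subintervals of the domain of the latter. It shows that the solutions with $t(0)\in[0,T]$ and $\rho(0)\in[a,b]$ form a compact set for uniform convergence on $[0,L]$. So there are $b'>a'>\rho_*$ such that
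\begin{equation}\label{funnel}
\rho(0)\in[a,b]\quad\Longrightarrow\quad a'<\rho(\theta)<b',\ \text{ for every }\theta\in[0,L].
\end{equation}

Let $\chi\colon\R\to[0,1]$ be smooth, compactly supported in $\mathopen{]}\rho_*,+\infty\mathclose{[}$, and equal to $1$ in a neighborhood of $[a',b']$. Fix $M>\sup|\chi'\HH|$ and a nondecreasing function $\nu\in\mathcal C^1(\R)$ such that $\nu=0$ on $[a',b']$ and $\nu'=M$ wherever $\chi\ne1$. Then
\[
K(t,\theta,\rho)=\chi(\rho)\HH(t,\theta,\rho)+\nu(\rho)
\]
is defined on $\R^3$ and satisfies \ref{K1} and \ref{K2}, since $\partial_\rho K=\chi\,\partial_\rho\HH+\chi'\HH+\nu'>0$. From now on \eqref{red} refers to this $K$. A solution with $\rho(0)\in[a,b]$ solves the original system up to the first angle at which $\rho$ equals $a'$ or $b'$, and by \eqref{funnel} there is no such angle in $[0,L]$. Hence these solutions are not affected by the truncation.

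\smallskip
\noindent\emph{Step 2. The solutions of $(P_0)$ are periodic.}
There is $\delta>0$ such that every solution of \eqref{red} on $[0,L]$ satisfies
\begin{equation}\label{collar}
D(w)>0\ \text{ if }\rho(0)\in[a-\delta,a],\qquad D(w)<0\ \text{ if }\rho(0)\in[b,b+\delta].
\end{equation}
Otherwise a limit of solutions would contradict \ref{S3}. We choose $\kappa=C(CL+kT)/\delta$.

Let $w$ solve $(P_0)$. Since $\partial_\rho K>0$, condition \eqref{B2} gives $\rho(0)=\rho(L)$, and this value belongs to $[a-\delta,b+\delta]$ by \eqref{apriori}. By \eqref{B1}, $D(w)$ has the same sign as $F'(\rho(0))$. Thus $D(w)\le0$ if $\rho(0)\le a$, and $D(w)\ge0$ if $\rho(0)\ge b$, and both cases are excluded by \eqref{collar}. It follows that $a<\rho(0)<b$, whence $F'(\rho(0))=0$ and $D(w)=0$.

By Step~1, $w$ then corresponds to a $kT$-periodic solution $z_w$ of \eqref{HS}, which lies in $\{|z|>r\}$, makes $m$ turns per period, and satisfies $z_w(t(0))\in\{0\}\times\mathopen{]}\alpha,\beta\mathclose{[}$. A translation by a multiple of $T$ brings $t(0)$ into $\mathopen{[}0,T\mathclose{[}$. Moreover, by \eqref{HS-polar},
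\begin{equation}\label{action-z}
\Act(w)=\int_0^{kT}\Bigl(\tfrac12\langle\nabla_zH(t,z_w),z_w\rangle-H(t,z_w)\Bigr)\dd t.
\end{equation}

\smallskip
\noindent\emph{Step 3. Two solutions.}
Problem $(P_0)$ is solvable, by Proposition~\ref{prop-gap}. Assume by contradiction that all the $z_w$ are translates of a single solution $z$ by multiples of $T$. By \eqref{action-z}, all solutions of $(P_0)$ then have the same action. Their initial times $t(0)$ form a set $Z$ which is finite modulo $T$, since $z$ meets the positive $y$-axis only $m$ times per period. Choose a $T$-periodic function $\psi\in\mathcal C^1(\R)$ with $\max\psi=1$ and $Z\cap\supp\psi=\emptyset$.

For small $\varepsilon>0$, no solution of $(P_{\varepsilon\psi})$ has $t(0)\in\supp\psi$. If not, \eqref{apriori} would allow us to pass to the limit as $\varepsilon\to0$ and obtain a solution of $(P_0)$ with $t(0)\in\supp\psi$. For such an $\varepsilon$, every solution of $(P_{\varepsilon\psi})$ has $\psi(t(0))=\psi'(t(0))=0$, and so it solves $(P_0)$. Proposition~\ref{prop-gap}, with $\varphi=\varepsilon\psi$, now yields two solutions of $(P_0)$ with $\Act(w)\ge\Act(\bar w)+\varepsilon$, a contradiction.
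\end{proof}

\section{An application to superlinear equations}\label{section-4}

We return to equation \eqref{eq-lambda}.

\begin{theorem}\label{thm-lambda}
Let $g$ be continuous, $T$-periodic in $t$, and satisfy \eqref{superlinear}. Given positive integers $m$ and $k$, there is $\lambda_{m,k}>0$ with the following property. If $0<\lambda\le\lambda_{m,k}$, then \eqref{eq-lambda} has two $kT$-periodic solutions, not translates of each other by a multiple of $T$, each with exactly $2m$ zeros in $\mathopen{[}0,kT\mathclose{[}$, all of them simple.
\end{theorem}

\begin{proof}
With $\mu=\sqrt\lambda$, the equation is equivalent to
\begin{equation}\label{HS-lambda}
\dot x=\mu y,\qquad-\dot y=\mu g(t,x),
\end{equation}
which is \eqref{HS} for $H=\mu\bigl(\frac12y^2+\int_0^xg(t,s)\dd s\bigr)$. We verify the hypotheses of Theorem~\ref{PB}.

\smallskip
\noindent\emph{Step 1. An estimate in a quadrant.}
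For $s\ge0$, let $g_-(s)$ and $g_+(s)$ be the minimum and the maximum of $\sigma g(t,\sigma s)$ over $t\in[0,T]$ and $\sigma=\pm1$. These functions are continuous and tend to $+\infty$. Hence the energies
\[
E_\pm(x,y)=\tfrac12y^2+\int_0^{|x|}g_\pm(s)\dd s
\]
are continuous, tend to $+\infty$ with $|z|$, and satisfy $E_-\le E_+$. Therefore
\[
\omega(\ell)=\max\Bigl\{|z|\colon E_-(z)\le\max_{|\zeta|\le\ell}E_+(\zeta)\Bigr\},\qquad\ell\ge0,
\]
is finite, nondecreasing and independent of $\lambda$, and $\omega(\ell)\ge\ell$.

Consider an arc of a solution of \eqref{HS-lambda} contained in a closed quadrant, where $|x|=\sigma x$. Along it,
\[
\frac{\mathrm d}{\mathrm dt}E_\pm(z)=\mu\sigma y\,\bigl(g_\pm(|x|)-\sigma g(t,x)\bigr).
\]
As $y$ does not change sign, one of the two energies is nondecreasing and the other is nonincreasing. So, for any two points $p,q$ of the arc, in either order, at least one of them satisfies $E(q)\le E(p)$. In both cases $E_-(q)\le E_+(p)$, and thus
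\begin{equation}\label{quadrant}
|q|\le\omega(|p|).
\end{equation}
We denote by $\Omega$ the $4m$-th iterate of $\omega$.

\smallskip
\noindent\emph{Step 2. The time needed for $m$ turns.}
By \eqref{superlinear}, for each integer $n\ge1$ there is $r_n>0$ such that $xg(t,x)\ge n^2x^2-\frac12r_n^2$ for every $(t,x)$. Then
\begin{equation}\label{angular}
\dot\theta=\mu\,\frac{y^2+xg(t,x)}{x^2+y^2}\ge\frac\mu2\bigl(\cos^2\theta+n^2\sin^2\theta\bigr)\ge\frac\mu2,\quad\text{when }|z|\ge r_n.
\end{equation}
Let $z$ be a maximal solution with $z(t_0)=(0,y_0)$, $y_0>\Omega(r_n)$ and $\theta(t_0)=0$. As long as $|z|\ge r_n$ and $\theta\le2\pi m$, the angle increases, so the orbit consists of at most $4m$ arcs, each in a closed quadrant. Applying \eqref{quadrant} in both directions, we get $|z(t)|\le\Omega(y_0)$ and $y_0\le\Omega(|z(t)|)$, whence
\begin{equation}\label{trap}
r_n<|z(t)|\le\Omega(y_0).
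\end{equation}
During this time the solution can therefore neither blow up nor reach the circle $|z|=r_n$. By \eqref{angular}, it completes $m$ turns at a time $t_1$ such that
\begin{equation}\label{fast}
t_1-t_0\le\frac2\mu\int_0^{2\pi m}\frac{\mathrm d\theta}{\cos^2\theta+n^2\sin^2\theta}=\frac{4\pi m}{n\mu},
\end{equation}
and \eqref{trap} holds on $[t_0,t_1]$.

\smallskip
\noindent\emph{Step 3. The twist condition.}
Take $r=r_1$ and $\alpha>\Omega(r_1)$. By Step~2 with $n=1$, conditions \ref{S1} and \ref{S2} hold for every $\lambda>0$ and every $\beta>\alpha$. Let $\Theta>0$ be the maximum of $(y^2+xg(t,x))/|z|^2$ for $t\in[0,T]$ and $r_1\le|z|\le\Omega(\alpha)$. It does not depend on $\lambda$, and we set
\[
\lambda_{m,k}=\Bigl(\frac{\pi m}{kT\Theta}\Bigr)^{2}.
\]
Fix $\lambda\in\mathopen{]}0,\lambda_{m,k}\mathclose{]}$. If $y_0=\alpha$, then \eqref{trap} gives $\dot\theta\le\mu\Theta$, so that $t_1-t_0\ge2\pi m/(\mu\Theta)\ge2kT$. Next, choose $n>4\pi m/(\mu kT)$ and $\beta>\max\{\alpha,\Omega(r_n)\}$. If $y_0=\beta$, then $t_1-t_0<kT$ by \eqref{fast}. This proves \ref{S3}.

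Theorem~\ref{PB} provides two $kT$-periodic solutions of \eqref{HS-lambda}. Since $y=\dot x/\mu$, their first components are not translates of each other by a multiple of $T$. Along each solution $\theta$ increases strictly, by $2\pi m$ per period. Hence $x$ has exactly $2m$ zeros in $\mathopen{[}0,kT\mathclose{[}$, and $\dot x=\mu y\ne0$ at each of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrNe-77}
M.~Brown, W.~D.~Neumann, Proof of the Poincar\'e--Birkhoff fixed point theorem, Michigan Math. J. 24 (1977) 21--31.

\bibitem{CaGi-26}
A.~Cagnetta, P.~Gidoni, Existence of a periodic solution for superquadratic Hamiltonian systems with possible finite-time blow-up, preprint (2026), arXiv:2604.22707.

\bibitem{Ch-84}
M.~Chaperon, Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens, C. R. Acad. Sci. Paris S\'er. I Math. 298 (1984) 293--296.

\bibitem{CoUl-67}
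C.~V.~Coffman, D.~F.~Ullrich, On the continuation of solutions of a certain non-linear differential equation, Monatsh. Math. 71 (1967) 385--392.

\bibitem{CoZe-83}
C.~C.~Conley, E.~Zehnder, The Birkhoff--Lewis fixed point theorem and a conjecture of V.~I.~Arnold, Invent. Math. 73 (1983) 33--49.

\bibitem{FFS-24}
G.~Feltrin, A.~Fonda, A.~Sfecci, A Poincar\'e--Birkhoff theorem for multivalued successor maps with applications to periodic superlinear Hamiltonian systems, J. Fixed Point Theory Appl. 26 (2024), Paper No.~61. Statements are numbered as in arXiv:2410.21045.

\bibitem{FoTo-23}
A.~Fonda, R.~Toader, Subharmonic solutions of weakly coupled Hamiltonian systems, J. Dynam. Differential Equations 35 (2023) 2337--2353.

\bibitem{FoUr-16}
A.~Fonda, A.~J.~Ure\~na, A higher-dimensional Poincar\'e--Birkhoff theorem without monotone twist, C. R. Math. Acad. Sci. Paris 354 (2016) 475--479.

\bibitem{FoUr-17}
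A.~Fonda, A.~J.~Ure\~na, A higher dimensional Poincar\'e--Birkhoff theorem for Hamiltonian flows, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017) 679--698.

\bibitem{Gi-23}
P.~Gidoni, Existence of a periodic solution for superlinear second order ODEs, J. Differential Equations 345 (2023) 401--417.

\bibitem{Ha-64}
P.~Hartman, Ordinary Differential Equations, Wiley, New York, 1964.

\bibitem{Ha-77}
P.~Hartman, On boundary value problems for superlinear second order differential equations, J. Differential Equations 26 (1977) 37--53.

\bibitem{Ja-76}
H.~Jacobowitz, Periodic solutions of $x''+f(x,t)=0$ via the Poincar\'e--Birkhoff theorem, J. Differential Equations 20 (1976) 37--52.

\bibitem{KaMaOr-99}
C.~Kane, J.~E.~Marsden, M.~Ortiz, Symplectic-energy-momentum preserving variational integrators, J. Math. Phys. 40 (1999) 3353--3371.

\bibitem{Le-83}
T.~D.~Lee, Can time be a discrete dynamical variable?, Phys. Lett. B 122 (1983) 217--220.

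\bibitem{Sz-90}
A.~Szulkin, A relative category and applications to critical point theory for strongly indefinite functionals, Nonlinear Anal. 15 (1990) 725--739.

\bibitem{Ty-35}
A.~Tychonoff, Ein Fixpunktsatz, Math. Ann. 111 (1935) 767--776.

\bibitem{Vi-92}
C.~Viterbo, Symplectic topology as the geometry of generating functions, Math. Ann. 292 (1992) 685--710.

\end{thebibliography}

\end{document}
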